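\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title[A sharp pinching theorem for Einstein metrics]
{A sharp pinching theorem for left invariant Einstein metrics on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left invariant Einstein metric on $F_4$ whose eigenvalues relative to the Killing form are more than $\frac7{11}$-pinched is bi-invariant. The same holds on $E_6$ with the constant $\frac35$, and on $SO(n)$, $n\geq 8$, with the constant $\frac{n-3}{n-1}$. These constants are optimal, and only Jensen's metrics attain them. No additional symmetry is assumed.
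\end{abstract}

\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. General references for the homogeneous case are \cite{Be,BWZ}.

On a compact simple Lie group $G$, the negative $B$ of the Killing form is a bi-invariant Einstein metric. Jensen \cite{Je2} and D'Atri and Ziller \cite{DZ} found many other left invariant Einstein metrics, all naturally reductive. Examples which are not naturally reductive came later, see \cite{AMY}, and for $F_4$ they are due to Chen and Liang \cite{CL}. In all these constructions one imposes invariance under a subgroup and solves the few equations that remain.

The problem behind these examples is to describe all left invariant Einstein metrics on $G$, and much less is known when no symmetry is imposed. Gu and Qi \cite{GQ} have recently completed the classification on $SU(2)\times SU(2)$, but it is open for $SU(3)$. On $F_4$ the Einstein equation has $1378$ unknowns. The general results closest to this paper are local. The second variation of the scalar curvature at $B$ is known \cite{Je1,Ko,La}, and Derdzinski and Gal \cite{DG1,DG2} proved that $B$ is isolated, up to scaling, among left invariant Einstein metrics. These results do not say how far away the next Einstein metric is, or which metric it is.

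We answer both questions for $SO(n)$ with $n\geq8$, $F_4$ and $E_6$. For a left invariant metric $g$ with eigenvalues $x_1,\dots,x_N$ relative to $B$, where $N=\dim G$, define the \emph{pinching} of $g$ by
$$\delta(g)=\frac{\min_i x_i}{\max_i x_i}\in(0,1].$$

\begin{theorem}\label{main}
Let $G$ be a compact connected simple Lie group whose Lie algebra $\mathfrak g$ occurs in the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cccc}
\mathfrak g&\mathfrak{so}(n),\ n\geq 8&\mathfrak f_4&\mathfrak e_6&\mathfrak{so}(7)&\mathfrak g_2&\mathfrak e_7&\mathfrak e_8\\ \hline
\delta_G&\frac{n-3}{n-1}&\frac7{11}&\frac35&\frac9{11}&\frac{11}{13}&\frac{13}{23}&\frac7{13}
\end{array}
$$
\begin{enumerate}
\item Every left invariant Einstein metric with $\delta(g)>\delta_G$ is bi-invariant.
\item In the first three cases there is exactly one left invariant Einstein metric with $\delta(g)=\delta_G$, up to scaling and automorphisms of $\mathfrak g$. It is the Jensen metric of the symmetric pair $(\mathfrak{so}(n),\mathfrak{so}(n-1))$, $(\mathfrak f_4,\mathfrak{so}(9))$ or $(\mathfrak e_6,\mathfrak f_4)$. In the other four cases there is none.
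\end{enumerate}
\end{theorem}

Theorem~\ref{main} is a consequence of one inequality, Theorem~\ref{ineq}, which holds on every compact semisimple Lie group. If $g$ is Einstein and $\frac12\leq\delta(g)<1$, then
$$(1+\delta(g))(1+\gamma(g))\leq 4,$$
where $\gamma(g)$ is the Rayleigh quotient of the Casimir operator on the traceless part of $g^{-1}$. Equality characterizes the Jensen metrics of symmetric pairs. The method also gives an explicit region in which $B$ maximizes the normalized scalar curvature (Theorem~\ref{scalar}).

The result has two limitations. We do not find the optimal constant for the last four algebras in the table. For $SU(n)$ and $Sp(n)$, where $B$ is not a stable critical point, we obtain no analogue of Theorem~\ref{main}.

\section{Earlier work on the bi-invariant metric and the Jensen metrics}
Let $G$ be a compact connected semisimple Lie group of dimension $N$. A left invariant metric has the form $g(\cdot,\cdot)=B(X\cdot,\cdot)$, with $X$ positive definite and symmetric with respect to $B$. Let $e_1,\dots,e_N$ be a $B$-orthonormal basis of $\mathfrak g$ with $Xe_i=x_ie_i$, and put
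$$y_i=\frac1{x_i},\qquad [ijk]=B([e_i,e_j],e_k)^2 .$$
The numbers $[ijk]$ are symmetric in all three indices, and the definition of $B$ gives
\begin{equation}\label{one}
\sum_{i,j}[ijk]=1\quad\text{for every }k .
\end{equation}
Let $r_k=\Ric(e_k,e_k)/g(e_k,e_k)$. The standard formula for the Ricci curvature of a unimodular group reads as follows in this basis.

\begin{lemma}[{\cite[7.38]{Be}}]\label{ricci}
For every left invariant metric and every $k$,
$$r_k=\frac1{2x_k}+\frac14\sum_{i,j}[ijk]\frac{x_k}{x_ix_j}-\frac12\sum_{i,j}[ijk]\frac{x_j}{x_ix_k}.$$
\end{lemma}

The Ricci tensor need not be diagonal in the basis $\{e_i\}$. We shall use only its diagonal entries.

Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be the decomposition into the $(+1)$- and $(-1)$-eigenspaces of a nontrivial involution, and let $B_{\mathfrak h}$ be the negative of the Killing form of $\mathfrak h$.

\begin{theorem}[\cite{Je2,DZ}]\label{jensen}
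For $0<\delta<1$, the metric $B|_{\mathfrak h}+\delta^{-1}B|_{\mathfrak m}$ is Einstein if and only if $B_{\mathfrak h}=\frac{2\delta}{1+\delta}B|_{\mathfrak h}$.
\end{theorem}

Indeed, Lemma~\ref{ricci} gives $4r_k=2\delta-\delta^2$ for $e_k\in\mathfrak m$, and $4r_k=\alpha+(1-\alpha)\delta^2$ with $\alpha=B_{\mathfrak h}(e_k,e_k)$ for $e_k\in\mathfrak h$, while $\Ric(\mathfrak h,\mathfrak m)=0$ because the involution preserves the metric. We call the positive multiples of such an Einstein metric the \emph{Jensen metrics} of the symmetric pair $(\mathfrak g,\mathfrak h)$. They exist whenever $\mathfrak g$ and $\mathfrak h$ are both simple.

The Casimir operator acts on the $B$-symmetric endomorphisms of $\mathfrak g$ by
$$C(Z)=-\sum_k[\ad e_k,[\ad e_k,Z]] .$$
Let $\gamma_G$ be its smallest eigenvalue on the traceless ones. On left invariant symmetric $2$-tensors, $\frac12C$ is the Lichnerowicz Laplacian of $B$. Hence $B$ is a nondegenerate local maximum of the scalar curvature among left invariant metrics of the same volume exactly when $\gamma_G>1$.

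\begin{theorem}[{\cite[Table 1]{La}}, see also \cite{DG1,Ko}]\label{casimir}
One has $\gamma_G=1$ for $\mathfrak{su}(n)$, $n\geq3$, and $\gamma_G=\frac n{n+1}$ for $\mathfrak{sp}(n)$, $n\geq2$. For the other compact simple Lie algebras of rank at least two, the values are
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cccc}
\mathfrak g&\mathfrak{so}(n),\ n\geq 8&\mathfrak f_4&\mathfrak e_6&\mathfrak{so}(7)&\mathfrak g_2&\mathfrak e_7&\mathfrak e_8\\ \hline
\gamma_G&\frac{n}{n-2}&\frac{13}9&\frac32&\frac65&\frac76&\frac{14}9&\frac85
\end{array}
$$
\end{theorem}

More precisely, for $\mathfrak{so}(n)$ with $n\geq7$ the nonzero eigenvalues of $C$ are $\frac n{n-2}$, $\frac{2(n-4)}{n-2}$ and $\frac{2(n-1)}{n-2}$. They belong to $S^2_0\mathbb R^n$, $\Lambda^4\mathbb R^n$ and the Weyl tensors. For an exceptional algebra with dual Coxeter number $h$, they are $\frac53-\frac2h$ and $2+\frac2h$.

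\section{A Ricci curvature identity associated with triples of eigenvalues}
For a function $f(a,b,c)$ of three positive variables, put
$$\E f=\frac1N\sum_{i,j,k}[ijk]\,f(y_i,y_j,y_k).$$
This average does not change when the variables are permuted. By (\ref{one}), $\E\varphi(a)=\frac1N\sum_k\varphi(y_k)$ for every function $\varphi$ of one variable. Define
$$\rho_a=\frac{bc}a-\frac{a(b-c)^2}{bc},$$
and define $\rho_b$ and $\rho_c$ by cyclic permutation. Lemma~\ref{ricci} and (\ref{one}) give
\begin{equation}\label{test}
\frac4N\sum_k\varphi(y_k)\,r_k=\E\big(\varphi(a)\rho_a\big).
\end{equation}
We shall need the symmetric functions
$$\tau=\frac{bc}a+\frac{ca}b+\frac{ab}c-a-b-c,\qquad s=a^2+b^2+c^2-ab-bc-ca .$$

\begin{lemma}\label{algebra}
With sums taken over cyclic permutations,
\begin{equation}\label{sums}
\sum(a-\rho_a)=\tau,\qquad \sum a(a-\rho_a)=(a+b+c)\tau .
\end{equation}
If $a\geq b\geq c$, then the numbers
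$$P=\frac{(a-b)(a-c)}a,\qquad R=\frac{(b-c)^2(a^2-bc)}{bc}$$
are nonnegative, and
\begin{gather}
\tau=P+\frac{a(b-c)^2}{bc}=\frac{(a-c)(b-c)}c+\frac{c(a-b)^2}{ab},\qquad a\tau=s+R,\label{tau}\\
\rho_b+\rho_c=2(a-P),\qquad \rho_c-\rho_b=\frac{2(b-c)(ab+ac-bc)}{bc}.\label{rho}
\end{gather}
\end{lemma}
\begin{proof}
We have $\rho_a=2a+\frac{bc}a-\frac{ab}c-\frac{ac}b$. This gives the first identity in (\ref{sums}) and both identities in (\ref{rho}). Both sides of the second identity in (\ref{sums}) equal
$$\sum a^2\Big(\frac bc+\frac cb\Big)-\sum a^2-\sum bc .$$
The two expressions for $\tau$ follow by expanding. The first of them gives $a\tau=s+R$, because $s=(a-b)(a-c)+(b-c)^2$.
\end{proof}

From now on $g$ is not a multiple of $B$. We write $\delta=\delta(g)$ and scale $g$ so that
$$\max_i y_i=1,\qquad \min_i y_i=\delta .$$
Let $u$ be the symmetric function on $[\delta,1]^3$ which is given by
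$$u=(b+c-2\delta)\tau+R\qquad\text{for }a\geq b\geq c,$$
and put
$$\mu=\E a,\qquad V=\E(a-\mu)^2,\qquad D=\tfrac13\E s,\qquad T=\tfrac13\E\tau,\qquad U=\tfrac13\E u .$$
Then $\mu<1$ and $V>0$. Since $a\leq 1$, it follows from (\ref{tau}) that
\begin{equation}\label{TD}
T\geq D\geq0,\qquad U\geq0 .
\end{equation}
Expanding $\E\big((1-a)(a-\delta)\big)\geq0$ gives the Bhatia--Davis inequality \cite{BD}
\begin{equation}\label{BD}
V\leq(1-\mu)(\mu-\delta),
\end{equation}
with equality if and only if every $y_i$ is $1$ or $\delta$.

Let $Y=X^{-1}-\mu\,\mathrm{Id}$ be the traceless part of $X^{-1}$. Then $\tr Y^2=NV$ and $\tr(C(Y)Y)=\sum_{i,j,k}[ijk](y_i-y_j)^2=2ND$. We define
\begin{equation}\label{gamma}
\gamma(g)=\frac{\tr(C(Y)Y)}{\tr Y^2}=\frac{2D}V,\qquad\text{so that}\quad\gamma(g)\geq\gamma_G .
\end{equation}

\begin{proposition}\label{identity}
For every left invariant metric normalized as above,
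$$\frac4N\sum_k r_k=\mu-T,\qquad \frac4N\sum_k(y_k-\mu)\,r_k=V-D-(2\delta-\mu)T-U .$$
\end{proposition}
\begin{proof}
Apply (\ref{test}) with $\varphi(y)=1$ and with $\varphi(y)=y-\mu$, and symmetrize by means of (\ref{sums}). The two left sides become $\mu-T$ and $V-\frac13\E\big((a+b+c-\mu)\tau\big)$. By (\ref{tau}), we have $(a+b+c)\tau=s+2\delta\tau+u$.
\end{proof}

\begin{lemma}\label{equal}
A Jensen metric of $(\mathfrak g,\mathfrak h)$ satisfies
$$\gamma(g)=\frac{\dim\mathfrak g}{\dim\mathfrak h}=\frac{3-\delta}{1+\delta}.$$
\end{lemma}
\begin{proof}
Let $A$ be the sum of $[ijk]$ over $e_i\in\mathfrak h$ and $e_j,e_k\in\mathfrak m$. Summing (\ref{one}) over $\mathfrak m$ gives $2A=\dim\mathfrak m$. Hence
$$2ND=(1-\delta)^2\dim\mathfrak m,\qquad NV=\frac{(1-\delta)^2\dim\mathfrak h\dim\mathfrak m}{N},$$
and $\gamma(g)=N/\dim\mathfrak h$. Summing (\ref{one}) over $\mathfrak h$ and using Theorem~\ref{jensen} gives $A=\frac{1-\delta}{1+\delta}\dim\mathfrak h$, which proves the second equality.
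\end{proof}

\section{A $\frac12$-pinched Einstein metric satisfies $(1+\delta)(1+\gamma)\leq4$}
In this section $\frac12\leq\delta<1$, and we put
$$d=1-\delta,\qquad \ell=1-d^2=\delta+\delta d,\qquad\kappa=\frac d{2\delta}.$$
Thus $d\leq\delta$ and $\kappa\leq\frac12$. In our normalization a Jensen metric has $\Ric=\frac\ell4g$. Proposition~\ref{identity} suffices for Einstein metrics whose Einstein constant is at most $\frac\ell4$. For the others we need a lower bound for $U$. We obtain it by testing the Einstein equation with the function
$$\psi(y)=\kappa\max\{\ell-y,0\}.$$

\begin{lemma}\label{point}
If $a,b,c\in[\delta,1]$ and $0\leq\varepsilon\leq d^2$, then
$$u-\varepsilon\tau\geq\psi(a)(\rho_a-\ell-\varepsilon)+\psi(b)(\rho_b-\ell-\varepsilon)+\psi(c)(\rho_c-\ell-\varepsilon).$$
\end{lemma}
\begin{proof}
We may assume that $a\geq b\geq c$. Then $\rho_a\leq bc/a\leq a$, so the first term on the right is nonpositive. Put $\sigma=b+c-2\delta\geq0$ and $v=b-c$. It is enough to prove that
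$$J=(\sigma-\varepsilon)\tau+R-\psi(b)(\rho_b-\ell-\varepsilon)-\psi(c)(\rho_c-\ell-\varepsilon)\geq0 .$$
Since $J$ is affine in $\varepsilon$, we only have to consider $\varepsilon=0$ and $\varepsilon=d^2$.

\smallskip
\emph{Case 1: $c\geq\ell$.} Here $\psi(b)=\psi(c)=0$ and $\sigma\geq2\delta d\geq\varepsilon$, so $J\geq0$.

\smallskip
\emph{Case 2: $c<\ell\leq b$.} Put $z=\ell-c$, $v'=a-c$ and $M=vv'/c$. Then $0<z\leq\delta d$ and $v,v'\in[z,z+d^2]$. We have $\tau\geq M$ by (\ref{tau}), and $R\geq vM$ because $a^2-bc\geq b(a-c)$. Moreover
$$\sigma\geq\delta d\geq\varepsilon,\qquad \sigma+v=2(b-\delta)\geq2\delta d,\qquad \rho_c-\ell\leq\frac{ab}c-\ell=M+v+v'-z .$$
Therefore
$$J\geq(2\delta d-\varepsilon)M-\kappa z\,(M+v+v'-z-\varepsilon).$$
Let $\varepsilon=0$. Since $(v-z)(v'-z)\geq0$, we have $z(v+v'-z)\leq cM$. Hence $J\geq(2\delta d-\kappa\ell)M$, and this is nonnegative because $\kappa\ell=\frac12d(1+d)\leq d$.

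Let $\varepsilon=d^2$. We claim that
$$z(v+v'-z-d^2)\leq\delta vv'=\delta cM .$$
Both sides are affine in $v$ and in $v'$ separately, so it is enough to check the corners of $[z,z+d^2]^2$. At $(z,z)$ the claim says that $z\leq d$, and at the other three corners it says that $z\leq\delta d$. This proves the claim. Since $z+\delta c=\ell-dc\leq\delta$, we obtain
$$J\geq(2\delta d-d^2-\kappa\delta)M=3d\big(\delta-\tfrac12\big)M\geq0 .$$

\smallskip
\emph{Case 3: $b<\ell$.} Put $\Psi=\psi(b)+\psi(c)=d^2-\kappa\sigma$, and note that $\psi(c)-\psi(b)=\kappa v$. By (\ref{tau}) and (\ref{rho}),
\begin{equation}\label{J}
J=(\sigma-\varepsilon)P+\Psi\,(P+\ell+\varepsilon-a)+\frac{v^2}{bc}\,Z,
\end{equation}
where $Z=a(a-2\delta-\varepsilon)+(1-\kappa)(ab+ac-bc)$. Let $w=1-a\in[0,d]$. Since $ab+ac-bc=a^2-(a-b)(a-c)\geq\delta(2a-\delta)$, we have
\begin{equation}\label{Z}
Z\geq\tfrac32\delta d-\varepsilon-(1+\delta-\varepsilon)w+w^2 .
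\end{equation}
From $\Psi\geq\kappa v$, $bc\geq\delta(\delta+v)$ and $v\leq\delta d$, we get
\begin{equation}\label{Psi}
\Psi\geq\frac{1+d}2\cdot\frac{v^2}{bc}.
\end{equation}
Next, the number $H=(d-w)(\frac32\delta-d-w)$ satisfies
\begin{equation}\label{H}
H\geq-d^2\min\{w,\tfrac d2\}.
\end{equation}
Indeed, if $w\leq\frac d2$, then both factors of $H$ are nonnegative. If $w>\frac d2$, then the first factor lies in $[0,\frac d2]$, and the second is at least $\frac32\delta-2d=(\frac12-d)(3-d)-d^2\geq-d^2$.

Let $\varepsilon=d^2$. The first two terms of (\ref{J}) add up to $(1-\kappa)\sigma P+\Psi w$. By (\ref{Z}), (\ref{Psi}) and (\ref{H}),
$$J\geq\frac{v^2}{bc}\Big(Z+\frac{1+d}2\,w\Big)\geq\frac{v^2}{bc}\,(H+d^2w)\geq0 .$$

Let $\varepsilon=0$ and $a\leq\ell$. Then $\ell-a=w-d^2\geq0$, and in the same way
$$J\geq\frac{v^2}{bc}\Big(Z+\frac{1+d}2\,(w-d^2)\Big)\geq\frac{v^2}{bc}\Big(H+\frac{d^2\delta}2\Big)\geq0 .$$

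Finally, let $\varepsilon=0$ and $a>\ell$. Then $w<d^2$, and (\ref{Z}) gives
$$Z\geq\tfrac32\delta d-(1+\delta)d^2=d(\delta+2)\big(\delta-\tfrac12\big)\geq0 .$$
So by (\ref{J}), we have $J\geq F(b,c)$, where
$$F(b,c)=\big(d^2+(1-\kappa)\sigma\big)\frac{(a-b)(a-c)}a-(d^2-\kappa\sigma)(a-\ell).$$
On the square $[\delta,\ell]^2$, the function $F$ is symmetric, and it is concave in each variable separately. Its minimum is therefore attained at a corner. Using $1-\delta/a\geq1-\delta/\ell=d/(1+d)$, we find
\begin{gather*}
F(\delta,\delta)=d^2\delta^2\Big(\frac1a-1\Big)\geq0,\qquad F(\ell,\ell)=\frac{2\delta d\,(a-\ell)^2}a\geq0,\\
F(\ell,\delta)=(a-\ell)\Big[\Big(\delta d+\frac{d^2}2\Big)\Big(1-\frac\delta a\Big)-\frac{d^2}2\Big]\geq(a-\ell)\frac{d^2(2\delta-1)}{2(1+d)}\geq0 .
\end{gather*}
This completes the proof.
\end{proof}

\begin{theorem}\label{ineq}
Let $g$ be a left invariant Einstein metric on a compact connected semisimple Lie group, with $\frac12\leq\delta(g)<1$. Then
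$$(1+\delta(g))(1+\gamma(g))\leq4 .$$
Equality holds if and only if $g$ is a Jensen metric of a symmetric pair.
\end{theorem}
\begin{proof}
Jensen metrics give equality by Lemma~\ref{equal}. So it is enough to assume that $\gamma(g)\geq\frac{3-\delta}{1+\delta}$ and to prove that $g$ is a Jensen metric. Put
$$t=\frac{3\delta-1}{3-\delta}>0,\qquad\theta=\frac t{1+t}=\frac{3\delta-1}{2(1+\delta)}.$$
By (\ref{gamma}), our assumption is equivalent to each of the inequalities
\begin{equation}\label{assume}
V-D\leq tD,\qquad V-D\leq\theta V .
\end{equation}
In particular $D>0$. Write $\Ric=\frac\lambda4g$. Proposition~\ref{identity} gives
\begin{equation}\label{einstein}
\lambda=\mu-T,\qquad V-D=(2\delta-\mu)T+U .
\end{equation}

\smallskip
\emph{Step 1: a lower bound for $V-D$.} Suppose that $\lambda>\ell$. As $\lambda\leq\mu<1$, the number $\varepsilon=\lambda-\ell$ lies in $[0,d^2]$. Apply $\E$ to the inequality of Lemma~\ref{point}. By (\ref{test}), each term on the right has average zero, so $U\geq(\lambda-\ell)T$. If $\lambda\leq\ell$, we use only $U\geq0$. In both cases the number
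$$\nu=\min\{\lambda,\ell\}+T$$
satisfies, by (\ref{einstein}),
\begin{equation}\label{nu}
V-D\geq(2\delta-\nu)T,\qquad T\geq\nu-\ell,\qquad\nu\leq\mu<1 .
\end{equation}

\smallskip
\emph{Step 2: an upper bound for $\nu$.} Let $\nu_0=2\delta-t$. Then
$$1-\nu_0=\frac{2d^2}{3-\delta},\qquad\nu_0-\delta=\frac{d(1+\delta)}{3-\delta},\qquad\nu_0-\ell=\frac{d^3}{3-\delta}.$$
It follows that $\nu_0>\frac{1+\delta}2$, so $(1-y)(y-\delta)$ is strictly decreasing on $[\nu_0,1]$. It also follows that the quadratic polynomial
$$q(y)=(2\delta-y)(y-\ell)-\theta(1-y)(y-\delta)$$
vanishes at $\nu_0$. Since $q$ is strictly concave and $q(1)=(2\delta-1)d^2\geq0$, it is positive on $(\nu_0,1)$. If $\nu>\nu_0$, then (\ref{assume}), (\ref{nu}), (\ref{BD}) and $2\delta-\nu>0$ give
$$\theta V\geq(2\delta-\nu)(\nu-\ell)>\theta(1-\nu)(\nu-\delta)\geq\theta(1-\mu)(\mu-\delta)\geq\theta V,$$
which is absurd. Hence $\nu\leq\nu_0$.

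\smallskip
\emph{Step 3: rigidity.} By (\ref{assume}), (\ref{nu}), Step 2 and (\ref{TD}),
$$tD\geq V-D\geq(2\delta-\nu)T\geq tT\geq tD .$$
So $T=D$, $\nu=\nu_0$ and $\theta V=V-D=tT$. Using (\ref{nu}), $q(\nu_0)=0$ and (\ref{BD}), we now get
$$\theta V=tT\geq t(\nu_0-\ell)=\theta(1-\nu_0)(\nu_0-\delta)\geq\theta(1-\mu)(\mu-\delta)\geq\theta V .$$
Again equality holds throughout. Thus every $y_i$ is $1$ or $\delta$. Moreover $\mu=\nu_0$ and $T=\nu_0-\ell$, so $\lambda=\ell$.

Let $\mathfrak h$ and $\mathfrak m$ be the eigenspaces of $X^{-1}$ for $1$ and $\delta$. We have $\tau\geq s$ on all triples, and $\tau>s$ at $(1,1,\delta)$. So $T=D$ implies that $B([\mathfrak h,\mathfrak h],\mathfrak m)=0$. For $e_k\in\mathfrak m$, the number $4r_k$ is then a weighted mean of $\ell$ and $\delta$, which are the values of $\rho_c$ at $(1,\delta,\delta)$ and at $(\delta,\delta,\delta)$. Since $4r_k=\ell>\delta$, the second weight is zero, that is, $B([\mathfrak m,\mathfrak m],\mathfrak m)=0$. Therefore
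$$[\mathfrak h,\mathfrak h]\subset\mathfrak h,\qquad[\mathfrak h,\mathfrak m]\subset\mathfrak m,\qquad[\mathfrak m,\mathfrak m]\subset\mathfrak h,$$
and the Einstein metric $g=B|_{\mathfrak h}+\delta^{-1}B|_{\mathfrak m}$ is a Jensen metric.
\end{proof}

\section{Pinched Einstein metrics on $SO(n)$ and the exceptional groups}
Let $\mathfrak g$ be one of the algebras in Theorem~\ref{main}. Comparing the two tables, we see that
$$(1+\delta_G)(1+\gamma_G)=4,\qquad\delta_G>\tfrac12,\qquad 1<\gamma_G<2 .$$

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be a left invariant Einstein metric with $\delta_G\leq\delta(g)<1$. By (\ref{gamma}) and Theorem~\ref{ineq},
$$4=(1+\delta_G)(1+\gamma_G)\leq(1+\delta(g))(1+\gamma(g))\leq4 .$$
Hence $\delta(g)=\delta_G$, which proves (1). Moreover $\gamma(g)=\gamma_G$, and $g$ is a Jensen metric of a symmetric pair $(\mathfrak g,\mathfrak h)$. By Theorem~\ref{jensen} the subalgebra $\mathfrak h$ is semisimple, and by Lemma~\ref{equal} its dimension is $N/\gamma_G$. We compare this with Cartan's list of symmetric pairs \cite[Chapter X]{He}.

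For $\mathfrak{so}(n)$ with $n\geq8$, we get $\dim\mathfrak m=n-1$. Since $\mathfrak u(n/2)$ is not semisimple, $\mathfrak h=\mathfrak{so}(p)\oplus\mathfrak{so}(n-p)$ with $p(n-p)=n-1$, so $\mathfrak h=\mathfrak{so}(n-1)$. For $\mathfrak f_4$ we get $\dim\mathfrak h=36$, so $\mathfrak h=\mathfrak{so}(9)$. For $\mathfrak e_6$ we get $\dim\mathfrak h=52$, so $\mathfrak h=\mathfrak f_4$. Each of these pairs is unique up to automorphisms of $\mathfrak g$. Conversely, $\mathfrak h$ is simple in these three cases, so the Jensen metric exists, and its pinching is $\delta_G$ by Lemma~\ref{equal}.

For $\mathfrak{so}(7)$, $\mathfrak g_2$, $\mathfrak e_7$ and $\mathfrak e_8$, the number $N/\gamma_G$ is $\frac{35}2$, $12$, $\frac{171}2$ and $155$. The symmetric subalgebras of $\mathfrak g_2$ have dimension $6$, and those of $\mathfrak e_8$ have dimension $120$ or $136$. So none of these four cases occurs, which proves (2).
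\end{proof}

\begin{remark}
The four $Spin(8)$-invariant Einstein metrics on $F_4$ listed in \cite{CL} have pinching $1$, $\frac7{11}$, $\frac35$ and approximately $0.507$. By Theorem~\ref{main}, the first two are the only ones with pinching at least $\frac7{11}$, even among all left invariant Einstein metrics on $F_4$. Both are naturally reductive, so every non-naturally reductive left invariant Einstein metric on $F_4$ has pinching less than $\frac7{11}$.
\end{remark}

Proposition~\ref{identity} also applies to metrics which are not Einstein. Let $\mathcal S(g)=\mathrm{scal}(g)\,\mathrm{vol}(g)^{2/N}$ be the normalized scalar curvature.

\begin{theorem}\label{scalar}
Let $G$ be as in Theorem~\ref{main}. Every left invariant metric with $\delta(g)\geq1/\gamma_G$ satisfies $\mathcal S(g)\leq\mathcal S(B)$, with equality only if $g$ is bi-invariant.
\end{theorem}
\begin{proof}
Let $1/\gamma_G\leq\delta(g)<1$. The first variation formula for the scalar curvature gives
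$$\frac{\partial}{\partial\eta}\Big|_{\eta=0}\mathcal S(g+\eta B)=-\mathrm{vol}(g)^{2/N}\sum_k(y_k-\mu)\,r_k .$$
The sign of the sum does not depend on the scale of $g$, so we may normalize $g$ as in Section 3. We have $T\geq D>0$ and $2\delta-\mu>2\delta-1>0$. By Proposition~\ref{identity} and (\ref{gamma}),
$$\frac4N\sum_k(y_k-\mu)\,r_k<V-2\delta D\leq(1-\delta\gamma_G)V\leq0 .$$
So the derivative is positive. For $\eta\geq0$ the pinching of $g+\eta B$ lies in $[\delta(g),1)$, and the same argument applies to this metric. Hence $\mathcal S(g+\eta B)$ is strictly increasing in $\eta$. Since $\mathcal S$ is scale invariant, its limit as $\eta\to\infty$ is $\mathcal S(B)$.
\end{proof}

\end{document}
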